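\documentclass{amsart}

\usepackage{amssymb,amsmath,enumerate}

\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\LL}{\boldsymbol{L}}
\newcommand{\XX}{\boldsymbol{X}}

\theoremstyle{plain}
\newtheorem{itheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{chunk}[theorem]{}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Short Koszul modules by induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{13D02 (primary), 13A02, 13D07 (secondary)}
\keywords{Koszul algebras, Koszul modules, Conca generators}

\begin{abstract}
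Avramov, Iyengar, and \c{S}ega proved that a standard graded algebra is Koszul
as soon as it has a non-zero Koszul module concentrated in two degrees. We
deduce their theorem from a single long exact sequence, with no use of
products in cohomology. We also give elementary proofs of their two theorems
on the locus of such modules, in part under weaker hypotheses.
\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be a commutative standard graded algebra over a field $k$, with
$e=\rank_kR_1$ and $r=\rank_kR_2$. A finite graded $R$-module $M$ is
\emph{Koszul} if its graded Betti numbers $\beta_{i,j}(M)$ vanish off the
diagonal $j=i$, and the algebra $R$ is \emph{Koszul} if the module $k$ is.
Our subject is the main theorem of Avramov, Iyengar, and \c{S}ega \cite{AIS}.

\begin{itheorem}
\label{i1}
If $R$ has a Koszul module $M=M_0\oplus M_1\ne0$, then $R$ is Koszul.

If also $\beta_{i,i}(M)=p$ for all $i\ge0$, then the Hilbert series are
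\[
H_R(s)=(1+s)(1+(e-1)s)\quad\text{and}\quad H_M(s)=p(1+(e-1)s)\,.
\]
\end{itheorem}

The proof in \cite[1.6]{AIS} takes place in the Yoneda algebra $\Ext_R(k,k)$.
It combines a diagram chase with two theorems: one of Roos, on the subalgebra
generated by $\Ext^1_R(k,k)$, and one of L\"ofwall, which characterizes the
Koszul property by generation in degree one. In Section~\ref{sec:test} all of
this is replaced by the inequality
\[
\rank_kM_0\cdot\beta_{i,j}(k)\le\beta_{i,j}(M)+\rank_kM_1\cdot\beta_{i-1,j-1}(k)\,,
\]
which is read off the exact sequence $0\to M_1\to M\to M/M_1\to0$.

That sequence is a familiar tool for passing linearity from $k$ and $M$ to
$\fm M$; see \cite[5.4]{IR}. The closest earlier argument known to us is that
of Ringel and Zhang \cite[4.6]{RZ}. Extending a lemma of Lescot \cite{Le}, they
prove the analogue of the first assertion for local algebras, not necessarily
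graded or commutative, with $\fm^3=0$. Their induction runs over the syzygies
of a rotated form of the same sequence. It relies on their theory of aligned
modules, which uses $\fm^3=0$. Keeping track of internal degrees makes both
that theory and that restriction unnecessary.

The other two theorems in the introduction of \cite{AIS} concern the
\emph{linear locus} $\LL_{p,q}(R)$: the set of Koszul modules in the affine
space of $R$-module structures on $k^p\oplus k^q(-1)$. In these statements
$e\ge1$, $p\ge1$, and $q\ge0$.

\begin{itheorem}
\label{i2}
Assume that non-zero elements $a,b\in R_1$ satisfy $ab=0$ and $aR_1=R_2=bR_1$.
Then $\LL_{p,q}(R)\ne\varnothing$ for $q\le(e-1)p$, and $\LL_{p,q}(R)$ contains
a non-empty open set for $q\le\max\{e-1,(e-r)p\}$.
\end{itheorem}

The case $a=b$, that of a \emph{Conca generator}, is \cite[Thm.\,2]{AIS}. It is
proved there by means of Golod homomorphisms, trivial extensions, and Gr\"obner
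bases. In Section~\ref{sec:conca} we use instead two conditions on a module
that reproduce themselves on passing to syzygies.

\begin{itheorem}
\label{i3}
Assume $R_3=0$.
\begin{enumerate}[\rm(1)]
\item If $R$ is Gorenstein, then every $\LL_{p,q}(R)$ is open. It is non-empty
for $q\le(e-1)p$, unless $R\cong k[x]/(x^3)$.
\item If $R$ is quadratic, $r=e-1$, and $e\le3$, then every $\LL_{p,(e-1)p}(R)$
is open. It is non-empty when $k$ is infinite.
\end{enumerate}
\end{itheorem}

This is \cite[Thm.\,3]{AIS}, except that in (1) no linear form with square zero
is required. (Over $k[x]/(x^3)$ all the loci are empty, as noted in
\cite[6.1]{AIS}.) The original proof invokes the classification of
indecomposable non-Koszul modules, the Buchsbaum--Eisenbud structure theorem,
and the growth of Betti numbers over Golod rings. None of these is needed in
Section~\ref{sec:open}.

No result of \cite{AIS} is used below, and the proof of Theorem~\ref{i1} does
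not depend on the later sections.

\section*{Notation}

Throughout, $R$ is a commutative graded algebra, generated over the field
$R_0=k$ by finitely many elements of degree one, and $\fm=R_{\geqslant1}$.
Modules are graded and finite, $M(d)_j=M_{d+j}$, and
\[
H_M(s)=\sum_j(\rank_kM_j)s^j\,,\qquad \beta_{i,j}(M)=\rank_k\Tor_i^R(M,k)_j\,.
\]
Thus, the $i$th module in a minimal free resolution of $M$ is
$\bigoplus_jR(-j)^{\beta_{i,j}(M)}$. When $M$ is Koszul, counting ranks in each
degree of this resolution gives
\begin{equation}
\label{eq:euler}
H_M(s)=H_R(s)\sum_{i\geqslant0}\beta_{i,i}(M)(-s)^i\,.\tag{$*$}
\end{equation}

We call $M$ \emph{$m$-step Koszul} if $\beta_{i,j}(M)=0$ whenever $i\le m$ and
$j\ne i$. By the long exact sequence of $\Tor$, an extension of two such
modules is again one.

\section{Short modules and the Koszul property}
\label{sec:test}

In this section no further hypothesis is placed on $R$.

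\begin{proof}[Proof of Theorem \emph{\ref{i1}}]
Set $p=\rank_kM_0$ and $q=\rank_kM_1$. As $M$ is non-zero and generated in
degree $0$, one has $\beta_{0,0}(M)=p\ge1$. The exact sequence
$0\to k^q(-1)\to M\to k^p\to0$ induces exact sequences
\[
\Tor^R_i(M,k)_j\longrightarrow\Tor^R_i(k,k)_j^{\oplus p}
\longrightarrow\Tor^R_{i-1}(k,k)_{j-1}^{\oplus q}\,.
\]
Let $j\ne i$. The term on the left is zero by hypothesis. The term on the right
is zero by induction on $i$, starting from $\Tor_{-1}=0$. Hence the middle term
is zero, and $R$ is Koszul.

If $\beta_{i,i}(M)=p$ for all $i$, then \eqref{eq:euler} reads
$(1+s)(p+qs)=pH_R(s)$. The coefficients of $s$ give $q=(e-1)p$, and both
formulas follow.
\end{proof}

The computation in the last paragraph is the one in \cite[4.1(1)]{AIS}. The
first paragraph proves somewhat more than was stated.

\begin{remark}
If some module $M=M_0\oplus M_1\ne0$ is $m$-step Koszul, then so is $k$: stop
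the induction at $i=m$. Also, commutativity played no role.
\end{remark}

\section{Linear loci}
\label{sec:loci}

From now on $e\ge1$, and $p\ge1$ and $q\ge0$ are integers. Finite dimensional
$k$-vector spaces carry the Zariski topology.

\begin{chunk}
Set $\XX_{p,q}=\Hom_k(R_1\otimes_kk^p,k^q)$. For $\mu\in\XX_{p,q}$, let $M^\mu$
be the module $k^p\oplus k^q(-1)$ on which $R_1$ acts through $\mu$. After a
choice of basis in $R_1$, this is the parametrization by $ep\times q$ matrices
used in \cite{AIS}. We write $\LL_{p,q}(R)$ for the set of $\mu$ with $M^\mu$
Koszul, and $\LL^m_{p,q}(R)$ for the set of $\mu$ with $M^\mu$ $m$-step Koszul.
\end{chunk}

Two standard facts are needed; for the first, compare \cite[3.7]{AIS}.

\begin{chunk}
\label{ch:open}
\emph{Each set $\LL^m_{p,q}(R)$ is open in $\XX_{p,q}$.}

Indeed, let $G$ be a minimal free resolution of $k$. The complex
$(M^\mu\otimes_RG)_j$ consists of finite dimensional spaces independent of
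$\mu$, and its differentials are linear in $\mu$. Ranks are semicontinuous, so
$\beta_{i,j}(M^\mu)=0$ is an open condition. Finally,
$(M^\mu\otimes_RG_i)_j\ne0$ holds for only finitely many $(i,j)$ with $i\le m$.
\end{chunk}

\begin{chunk}
\label{ch:cramer}
\emph{Let $\varphi_0\colon V\to W$ be a surjective map of finite dimensional
vector spaces and $v_0\in\Ker\varphi_0$. On some open neighborhood of
$\varphi_0$ in $\Hom_k(V,W)$, consisting of surjections, there is a continuous
map $\varphi\mapsto v(\varphi)\in\Ker\varphi$ with $v(\varphi_0)=v_0$.}

Indeed, choose a right inverse $\sigma$ of $\varphi_0$, and on the set where
$\varphi\sigma$ is invertible put
$v(\varphi)=v_0-\sigma(\varphi\sigma)^{-1}\varphi(v_0)$.
\end{chunk}

\section{Algebras with Conca pairs}
\label{sec:conca}

In this section we prove Theorem~\ref{i2}.

\begin{chunk}
We call $(a,b)$ a \emph{Conca pair} if $a$ and $b$ are non-zero elements of
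$R_1$ with $ab=0$ and $aR_1=R_2=bR_1$. In that case $(b,a)$ is a Conca pair as
well, one has $R_3=aR_2=abR_1=0$, and $(0:a)_1=\{x\in R_1\mid ax=0\}$ has rank
$e-r$.

When $r=e-1$ these are exact pairs of zero divisors, as studied in \cite{HS}.
\end{chunk}

For $a=b$, case (1) below is known from \cite[4.2]{AIS0}; see also
\cite[Thm.\,4]{RZ}. Its proof is an induction of the kind used with Koszul
filtrations; see \cite[\S3]{CDR}. Case (2) is what takes the place of the
Gr\"obner basis computation in \cite[5.6]{AIS}.

\begin{proposition}
\label{prop:conca}
Let $(a,b)$ be a Conca pair. A module $M=M_0\oplus M_1$ generated in degree $0$
is Koszul if it satisfies either of the following conditions.
\begin{enumerate}[\quad\rm(1)]
\item $aM=0$.
\item $M_1=(0:a)_1M_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We show by induction on $m$, for all pairs and all modules at once, that $M$ is
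$m$-step Koszul. The case $m=0$ holds by hypothesis. For $m\ge1$, set
$F=R\otimes_kM_0$ and $N=\Ker(F\to M)$, so that $N=N_1\oplus F_2$. It suffices
to prove that $N(1)$ is $(m-1)$-step Koszul.

(1) One has $F_2\subseteq aF\subseteq N$. The modules $(aF)(1)$ and $(N/aF)(1)$
are generated in degree $0$ and annihilated by $b$, the second because it is
concentrated in degree $0$. The induction hypothesis for $(b,a)$ applies to
both, and $N(1)$ is an extension of one by the other.

(2) The condition means $F_1=N_1+(0:a)_1F_0$. Multiplication by $a$ gives
$N_2=F_2=aN_1$. Since $a$ lies in $(0:b)_1$, the module $N(1)$ is generated in
degree $0$ and satisfies (2) for the pair $(b,a)$.
\end{proof}

\begin{proof}[Proof of Theorem \emph{\ref{i2}}]
If $q\le(e-1)p$, then some surjective $\mu\in\XX_{p,q}$ vanishes on
$a\otimes k^p$, and $M^\mu$ is Koszul by \ref{prop:conca}(1).

If $q\le(e-r)p$, then the maps $\mu$ that send $(0:a)_1\otimes_kk^p$ onto $k^q$
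form a non-empty open set. It lies in $\LL_{p,q}(R)$ by \ref{prop:conca}(2).

Let $q\le e-1$, and fix a non-zero $u\in k^p$. Choose $\mu_0$ so that
$\mu_0(-\otimes u)\colon R_1\to k^q$ is surjective and vanishes on $a$. By
\ref{ch:cramer}, for $\mu$ near $\mu_0$ the map $\mu(-\otimes u)$ is surjective
and vanishes on an element $a_\mu$, continuous in $\mu$, with $a_{\mu_0}=a$.
Applying \ref{ch:cramer} to the multiplication maps $a_\mu\colon R_1\to R_2$,
we get $b_\mu$, continuous in $\mu$, with $a_\mu b_\mu=0$ and $b_{\mu_0}=b$.
The remaining conditions on a Conca pair are open, so $(a_\mu,b_\mu)$ is a Conca
pair for all $\mu$ near $\mu_0$. For these $\mu$, the submodule $Ru$ of $M^\mu$
and the quotient $M^\mu/Ru\cong k^{p-1}$ are annihilated by $a_\mu$. They are
Koszul by \ref{prop:conca}(1), and hence so is $M^\mu$.
\end{proof}

\section{Algebras with open linear loci}
\label{sec:open}

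In this section $R_3=0$. We begin with Gorenstein algebras. The idea that over
these rings non-linearity comes from cosyzygies of $k$ is taken from
\cite[4.6]{AIS0}; only a rank estimate is required here.

\begin{proof}[Proof of Theorem \emph{\ref{i3}(1)}]
If $e=1$, then $R$ is $k[x]/(x^3)$ or $k[x]/(x^2)$. The first algebra is not
Koszul, so its linear loci are empty by Theorem~\ref{i1}. The second has the
Conca pair $(x,x)$, and \ref{prop:conca}(2) gives
$\LL_{p,q}(R)=\LL^0_{p,q}(R)$. This set is open, and is non-empty for $q=0$.

Let $e\ge2$. Then $r=1$ and the pairing $R_1\times R_1\to R_2$ is perfect. Any
non-zero $a\in R_1$ is annihilated by some non-zero $b\in R_1$, and $(a,b)$ is
a Conca pair. Theorem~\ref{i2} now gives the assertion on non-emptiness.

By \ref{prop:conca}(1) the module $k$ is Koszul. By \eqref{eq:euler}, the
numbers $c_i=\beta_{i,i}(k)$ therefore satisfy $c_0=1$, $c_1=e$, and
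$c_{i+1}=ec_i-c_{i-1}$. As $e\ge2$, they increase strictly, whence
$c_i\ge i+1$.

In view of \ref{ch:open}, it remains to prove $\LL_{p,q}(R)=\LL^p_{p,q}(R)$.
Suppose that $M=M^\mu$ is $(n-1)$-step Koszul but not $n$-step Koszul, for some
$n\ge1$; we must show $n\le p$. A minimal free resolution $F$ of $M$ yields an
exact sequence
\[
0\to N\to F_{n-1}\to\cdots\to F_0\to M\to0\,.
\]
The module $N\subseteq\fm F_{n-1}$ is concentrated in degrees $n$ and $n+1$,
and is not generated in degree $n$. A vector space complement of $R_1N_n$ in
$N_{n+1}$ is a direct summand of $N$, so a shift of $k$ is a direct summand of
$N$. Since $R$ is Gorenstein and artinian, the same is true of
$N^*=\Hom_R(N,R)$, and the sequence
\[
F_0^*\to\cdots\to F_{n-1}^*\to N^*\to0
\]
is exact. It extends to a free resolution of $N^*$ that has $F_0^*$ in
homological degree $n-1$. Thus $p=\rank_RF_0^*\ge c_{n-1}\ge n$.
\end{proof}

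As in \cite{AIS}, for part (2) we present $R$ as a quadric section of a ring of
dimension one. The presentation can be written down directly. We use a standard
consequence of the Hilbert--Burch theorem: if the maximal minors of a
$2\times3$ matrix of linear forms in a polynomial ring $S$ generate an ideal $J$
of height at least $2$, then $S/J$ is Cohen--Macaulay of codimension $2$; see
\cite[20.15]{Ei2}.

\begin{lemma}
\label{lem:section}
If $k$ is infinite and $R$ is quadratic with $H_R(s)=1+3s+2s^2$, then
$R\cong Q/(g)$ with $Q$ standard graded and $g\in Q_2$ a non-zero-divisor.
\end{lemma}

\begin{proof}
Write $R=S/I$, with $S$ a polynomial ring in three variables. The ideal $I$ has
height $3$ and is minimally generated by four quadrics. As $k$ is infinite,
$I_2$ contains a regular sequence $f_1,f_2,f_3$. The algebra
$P=S/(f_1,f_2,f_3)$ is Gorenstein with Hilbert series $(1+s)^3$, and $R=P/(f)$
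with $0\ne f\in P_2$. The pairing $P_1\times P_2\to P_3$ is perfect, so there
are independent linear forms $x,y$ with
\[
kf=\{w\in P_2\mid xw=yw=0\}\,.
\]
The quadrics in $(x,y)$ form a hyperplane in $S_2$. After an invertible linear
change of the $f_i$, we may thus assume $f_1=l_1x+l_2y$ and $f_2=l_3x+l_4y$,
with $l_i\in S_1$. The quadric $\Delta=l_1l_4-l_2l_3$ satisfies
\[
x\Delta=l_4f_1-l_2f_2\quad\text{and}\quad y\Delta=l_1f_2-l_3f_1\,,
\]
so its image in $P$ lies in $kf$.

That image is not zero. Otherwise $\Delta=\sum\lambda_if_i$ with
$\lambda_i\in k$, and then
\[
(\lambda_1x-l_4)f_1+(\lambda_2x+l_2)f_2+\lambda_3xf_3=0\,.
\]
A regular sequence of quadrics has no non-zero linear syzygy, so $x$ divides
$l_2$ and $l_4$. It then divides both $f_1$ and $f_2$, which is impossible.

Consequently $I=J+(f_3)$, where $J=(f_1,f_2,\Delta)$ is the ideal of maximal
minors of
\[
\begin{pmatrix}l_1&l_3&-y\\ l_2&l_4&x\end{pmatrix}.
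\]
Set $Q=S/J$. As $Q/(f_3)=R$ is artinian, $J$ has height at least $2$. Hence $Q$
is Cohen--Macaulay of dimension $1$, and its parameter $g=f_3$ is a
non-zero-divisor.
\end{proof}

For $R=Q/(g)$ with $g\in Q_2$ one has $Q_1=R_1$, so the two algebras share the
parameter space $\XX_{p,q}$. The next result is a variant of \cite[4.3]{AIS}.
One inclusion in it comes from Eisenbud's matrix factorizations \cite{Ei1}, and
the other from a rank count.

\begin{proposition}
\label{prop:section}
Let $k$ be infinite and $R=Q/(g)$, with $Q$ standard graded and $g\in Q_2$ a
non-zero-divisor. If $H_R(s)=1+es+(e-1)s^2$ with $e\ge3$, then
\[
\LL_{p,(e-1)p}(R)=\LL^1_{p,(e-1)p}(Q)\ne\varnothing\,.
\]
\end{proposition}

\begin{proof}
From $H_Q(s)=H_R(s)/(1-s^2)$ we get $\rank_kQ_j=e$ for $j\ge1$. As $Q$ has
positive depth and $k$ is infinite, $Q_1$ contains a non-zero-divisor $h$. Then
$Q_2=hQ_1$, and the module $(Q/(h))^p$ shows that
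$\LL^1_{p,(e-1)p}(Q)\ne\varnothing$.

Let $M=M^\mu$ with $\mu\in\XX_{p,(e-1)p}$.

Assume that $M$ is $1$-step Koszul over $Q$. It has $ep-(e-1)p=p$ minimal
relations, so it is the cokernel of a $p\times p$ matrix $A$ of linear forms.
Since $gM=0$, one has $AB=gI_p$ for some matrix $B$ of linear forms. Now
$\det A\cdot\det B=g^p$ shows that $A$ and $B$ are injective on $Q^p$, and then
$A(BA-gI_p)=0$ gives $BA=gI_p$. Thus $Av=gw$ implies $v=Bw$, and $Bv=gw$
implies $v=Aw$. Hence $A$ and $B$, taken alternately, form a linear resolution
of $M$ over $R$.

Conversely, assume that $M$ is Koszul over $R$. By \eqref{eq:euler}, the
differentials in its minimal resolution are $p\times p$ matrices
$A_1,A_2,\dots$ with entries in $R_1=Q_1$. Regard them as matrices over $Q$,
and set
\[
Z_i=\Ker(A_i\colon Q_1^p\to Q_2^p)\,.
\]
Exactness over $R$ gives $Z_i\subseteq A_{i+1}k^p$, so $A_{i+1}$ maps some
subspace $V\subseteq k^p$ bijectively onto $Z_i$. Every element of $Q_1Z_i$ has
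the form $hv$ with $v\in Q_1^p$ and $hA_iv=0$; therefore $Q_1Z_i=hZ_i$. Thus
$A_{i+1}$ maps the space $Q_1V$, of rank $e\cdot\rank_kZ_i$, to a space of rank
$\rank_kZ_i$. It follows that
\[
ep\ge\rank_kZ_{i+1}\ge(e-1)\rank_kZ_i\ge2\rank_kZ_i
\quad\text{for all } i\ge1\,.
\]
This forces $Z_1=0$, so $A_1\colon Q_1^p\to Q_2^p$ is bijective. In particular
$gQ^p\subseteq A_1Q^p$, and hence $A_1$ is a linear presentation of $M$ over
$Q$.
\end{proof}

\begin{proof}[Proof of Theorem \emph{\ref{i3}(2)}]
For $e\le2$ the artinian algebra $R$ is defined by $e$ quadrics in $e$
variables. It is therefore Gorenstein, and part (1) applies.

Let $e=3$. If $k$ is finite, then $\XX_{p,2p}$ is discrete and there is nothing
to prove. If $k$ is infinite, combine Lemma~\ref{lem:section},
Proposition~\ref{prop:section}, and \ref{ch:open}.
\end{proof}

\begin{remark}
In Theorem~\ref{i3}(2) with $k$ infinite, generic modules are Koszul for every
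$q\le(e-1)p$. Indeed, the coordinate projection $\XX_{p,(e-1)p}\to\XX_{p,q}$ is
an open map. It replaces $M$ by a quotient $M'=M/k^n(-1)$, for which
$\beta_{i,j}(M')\le\beta_{i,j}(M)+n\beta_{i-1,j-1}(k)$. If $M$ is Koszul, then
so is $k$ by Theorem~\ref{i1}, and hence so is $M'$.

The question on the case $e=4$ raised in \cite[6.5]{AIS} is not settled by these
arguments.
\end{remark}

\end{document}
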